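\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Disc}[2]{\ensuremath{\mathtt{Disc}_{#1}[#2]}}

\begin{document}

\title{A Doubling Inequality for Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner attached a notion of quasirandomness for $k$-uniform hypergraphs to each antichain $\cI$ of subsets of $[k]$. He proved that it is equivalent to having the expected density of every $\cI$-adapted hypergraph, and also to having the expected density of a single hypergraph $M_k[\cI]$.

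We give a short finite proof of both equivalences. The hard direction comes from one inequality: if $M_k[\cI]$ has $N$ edges, then its density in a hypergraph of density $p$ and discrepancy $\delta$ is at least $p^N+(\delta/3)^N$. This is proved by a single induction, using only the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of graphs is \emph{$p$-quasirandom} when the edges have density $p+o(1)$ inside every set containing a fixed positive fraction of the vertices. By the theorem of Chung, Graham, and Wilson \cite{CGW}, this happens exactly when each fixed graph $H=(W,F)$ has homomorphism density tending to $p^{|F|}$, and it is enough to check a single edge and the $4$-cycle.

For $k$-uniform hypergraphs there are many inequivalent notions of quasirandomness \cite{LMposet}. Analogs of this theorem were proved for the strongest of them by Chung and Graham \cite{CG} and Kohayakawa, R\"odl, and Skokan \cite{KRS}; for the notion defined by sets of vertices by Kohayakawa, Nagle, R\"odl, and Schacht \cite{KNRS} and Conlon, H\`an, Person, and Schacht \cite{CHPS}; and for notions defined by partitions by Lenz and Mubayi \cite{LMeig}. Towsner \cite{Towsner} found a common generalization, and our purpose is to give a simpler proof of it.

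\begin{theorem}[Towsner]\label{thm:main}
Let $\cI$ be subset-free on $[k]$, and let $G_n=(V_n,E_n)$ be $k$-uniform hypergraphs with $|V_n|\to\infty$ and $|E_n|/\binom{|V_n|}{k}\to p$. These conditions are equivalent:
\begin{enumerate}
\item $\{G_n\}$ is \Disc{p}{\cI},
\item $t_H(G_n)\to p^{|F|}$ whenever $H=(W,F)$ is $\cI$-adapted,
\item $t_{M_k[\cI]}(G_n)\to p^{2^{|\cI|}}$.
\end{enumerate}
\end{theorem}

We define \Disc{p}{\cI} by counting ordered tuples, as in \cite[Section 4]{Towsner} and \cite{ACHPS}. The definition in \cite[Section 6]{Towsner} uses unordered sets instead. We prove the theorem in that form too, with one necessary correction: unless $\cI$ consists of all sets of one size, the unordered sets must be counted with multiplicity, or the statement is false.

The difficulty of the theorem is in $(3)\Rightarrow(1)$. Towsner passes to an ultraproduct, proves a Gowers--Cauchy--Schwarz inequality for $M_k[\cI]$, and determines the kernel of the resulting seminorm. He then splits the hypergraph into three parts by conditional expectation and shows by induction that the mixed terms vanish. Aigner-Horev, Conlon, H\`an, Person, and Schacht \cite{ACHPS} gave a finite proof of $(1)\Leftrightarrow(2)$ through two auxiliary properties, weighted discrepancy and deviation; Conlon and Lee \cite{CL} also proved these two properties equivalent. The implication from (3) is omitted in \cite{ACHPS}, where its proof is described as ``rather technical''. Castro-Silva \cite[Theorem 3]{CS} states it with polynomial bounds for $\cI=\binom{[k]}{l}$, referring to the methods of \cite{ACHPS}.

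We go directly from (3) to (1), with no limit object, decomposition, Gowers--Cauchy--Schwarz inequality, or auxiliary property. Two ideas are borrowed. The first is to work through $M_k[\cI]$ one doubling at a time, which goes back to \cite{CHPS} and is used in \cite{Towsner,ACHPS}. The second is the computation by which degrees and codegrees control the discrepancy of a graph \cite{CGW}. Our observation is that, once the claim is stated as an inequality for all functions on all product sets, the degree term and the codegree term are both covered by the inductive hypothesis.

Sections \ref{sec:notation} and \ref{sec:adapted} contain definitions. In Section \ref{sec:finite} we state two inequalities and deduce Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:counting} and \ref{sec:doubling}. Section \ref{sec:symmetry}, which the earlier sections do not use, treats the unordered definition.

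\section{Notation}\label{sec:notation}

As in \cite{Towsner}, $[k]=\{0,\ldots,k-1\}$, and $\vec x_I$ is the restriction of a tuple $\vec x$ to the indices in $I$. The letter $\Omega$ always denotes a product $\Omega_0\times\cdots\times\Omega_{k-1}$ of non-empty finite sets, and $\E f$ is the average of a function $f$ over its domain.

\begin{definition}
For a $k$-uniform hypergraph $G=(V,E)$, let $\chi_E:V^k\to\{0,1\}$ be the indicator of the tuples with $\{x_0,\ldots,x_{k-1}\}\in E$. The density in $G$ of a $k$-uniform hypergraph $H=(W,F)$ is
\[t_H(G)=\E_{\vec x\in V^W}\prod_{e\in F}\chi_E(\vec x_e).\]
\end{definition}

Since $\chi_E$ is symmetric, the vertices of $e$ may be taken in any order.

\section{Adapted Hypergraphs}\label{sec:adapted}

The definitions and the lemma in this section are Towsner's. A non-empty collection $\cI$ of subsets of $[k]$ is \emph{subset-free} if no member contains another. Our inequalities hold for every collection of subsets of $[k]$, and the induction will start from the empty collection.

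\begin{definition}
A $k$-uniform hypergraph is \emph{$\cI$-adapted} if its edges can be ordered so that each edge $e$ has a bijection $\pi:[k]\to e$ with this property: for every earlier edge $e'$ there is an $I\in\cI$ with $e\cap e'\subseteq\pi(I)$.
\end{definition}

\begin{definition}
For $j<k$, let $\cI_j=\{I\in\cI\mid j\notin I\}$. The $k$-partite hypergraph $M_k[\cI]$ has, in its $j$-th part, a vertex $(j,\tau)$ for each $\tau\in\{0,1\}^{\cI_j}$. For each $\sigma\in\{0,1\}^{\cI}$ it has the edge
\[e_\sigma=\{(j,\sigma|_{\cI_j})\mid j<k\}.\]
\end{definition}

For example, $M_k[\emptyset]$ is a single edge and $M_2[\{\{0\},\{1\}\}]$ is the $4$-cycle. We allow $H$ and $M_k[\cI]$ to have repeated edges. This matters only in the degenerate case $[k]\in\cI$, since otherwise an $\cI$-adapted hypergraph has none.

\begin{lemma}\label{lem:adapted}
$M_k[\cI]$ is $\cI$-adapted.
\end{lemma}
\begin{proof}
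If $\sigma(I)\neq\sigma'(I)$, then $e_\sigma$ and $e_{\sigma'}$ have different vertices in part $j$ for every $j\notin I$. So any order of the edges works, with $\pi(j)$ the vertex in part $j$.
\end{proof}

\section{The Finite Setting}\label{sec:finite}

\begin{definition}
An \emph{$\cI$-box} in $\Omega$ is a set $B=\bigcap_{I\in\cI}B_I$, where whether $\vec x$ belongs to $B_I\subseteq\Omega$ depends only on $\vec x_I$. When $\cI$ is empty, the only box is $\Omega$. For $g:\Omega\to\mathbb{R}$, let
\[\|g\|_{\cI}=\max_B|\E(g\chi_B)|,\]
the maximum being over $\cI$-boxes. A sequence of $k$-uniform hypergraphs $G_n=(V_n,E_n)$ is \Disc{p}{\cI} if $\|\chi_{E_n}-p\|_{\cI}\to0$.
\end{definition}

\begin{definition}
Given $f:\Omega\to\mathbb{R}$, take a variable $x_{(j,\tau)}\in\Omega_j$ for each vertex of $M_k[\cI]$, and set
\[(D_{\cI}f)(\vec x)=\prod_{\sigma\in\{0,1\}^{\cI}}f(\vec x_{e_\sigma}),\qquad t_{\cI}(f)=\E D_{\cI}f,\]
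where each $\vec x_{e_\sigma}$ is ordered by parts.
\end{definition}

In particular $t_{\cI}(\chi_E)=t_{M_k[\cI]}(G)$ when $G=(V,E)$. We can now state the two inequalities.

\begin{theorem}\label{thm:counting}
If $G=(V,E)$ is $k$-uniform, $H=(W,F)$ is $\cI$-adapted, and $0\leq p\leq1$, then
\[\bigl|t_H(G)-p^{|F|}\bigr|\leq|F|\cdot\|\chi_E-p\|_{\cI}.\]
\end{theorem}

\begin{theorem}\label{thm:doubling}
If $f:\Omega\to\mathbb{R}$, $0\leq p\leq\E f$, and $N=2^{|\cI|}$, then
\[t_{\cI}(f)\geq p^N+\bigl(\tfrac13\|f-p\|_{\cI}\bigr)^N.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:counting} gives $(1)\Rightarrow(2)$, and Lemma \ref{lem:adapted} gives $(2)\Rightarrow(3)$. Assume (3), and let $p_n=\E\chi_{E_n}=k!|E_n|/|V_n|^k$, so that $p_n\to p$. By Theorem \ref{thm:doubling},
\[\|\chi_{E_n}-p\|_{\cI}\leq|p_n-p|+3\bigl(t_{M_k[\cI]}(G_n)-p_n^N\bigr)^{1/N}\to0.\qedhere\]
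\end{proof}

\section{Counting Subgraphs}\label{sec:counting}

This is the standard argument which removes one edge at a time; compare \cite{LS,Towsner,ACHPS}.

\begin{proof}[Proof of Theorem \ref{thm:counting}]
We use induction on $|F|$; both sides are $0$ when $F$ is empty. Let $e$ be the last edge of $H$, with its bijection $\pi$, and let $H'=(W,F')$ be the $\cI$-adapted hypergraph obtained by deleting it. Then
\[t_H(G)-p\,t_{H'}(G)=\E_{\vec x\in V^W}\Bigl[(\chi_E(\vec x_e)-p)\prod_{e'\in F'}\chi_E(\vec x_{e'})\Bigr].\]
Fix the variables outside $e$, and identify $e$ with $[k]$ using $\pi$. Each factor $\chi_E(\vec x_{e'})$ now depends only on the coordinates in one member of $\cI$, so the product of these factors is the indicator of an $\cI$-box. Hence $|t_H(G)-p\,t_{H'}(G)|\leq\|\chi_E-p\|_{\cI}$, and the claim for $H$ follows from the claim for $H'$.
\end{proof}

\section{Doubling}\label{sec:doubling}

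We regard $D_{\cI}f$ as a function of $k$ variables again, the $j$-th variable being the tuple of all the $x_{(j,\tau)}$. Its domain is then another product of $k$ finite sets, so the definitions of Section \ref{sec:finite} apply to it.

Suppose $\cI=\cJ\cup\{I\}$ with $I\notin\cJ$, and abbreviate $D_{\{I\}}$ to $D$. Write points of $\Omega$ as $(x,y)$, where $x$ lists the coordinates in $I$ and $y$ the others. Then
\[(Df)(x,y,y')=f(x,y)f(x,y'),\]
and the $j$-th variable of $Df$ is $x_j$ if $j\in I$ and $(y_j,y'_j)$ otherwise. By Cauchy--Schwarz,
\begin{equation}\label{eq:mean}
\E Df=\E_x\bigl(\E_yf(x,y)\bigr)^2\geq(\E f)^2.
\end{equation}
To choose $\sigma\in\{0,1\}^{\cI}$ is to choose $\sigma|_{\cJ}$ and $\sigma(I)$, in either order, and the labels $\tau$ split in the same way. So $D_{\cI}f=D_{\cJ}Df=DD_{\cJ}f$, up to the names of the variables. Applying \eqref{eq:mean} to $D_{\cJ}f$, we get
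\begin{equation}\label{eq:count}
t_{\cJ}(Df)=t_{\cI}(f)\geq t_{\cJ}(f)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
We use induction on $|\cI|$, for all $\Omega$, $f$, and $p$ at once. If $\cI$ is empty, then $N=1$ and $t_{\cI}(f)=\E f=p+\|f-p\|_{\cI}$.

Otherwise write $\cI=\cJ\cup\{I\}$ as above, and let $\delta=\|f-p\|_{\cI}$. An $\cI$-box attaining $\delta$ has indicator $a(x)b(x,y)$, where $a$ is $\{0,1\}$-valued and $b$ is the indicator of a $\cJ$-box. By Cauchy--Schwarz,
\begin{align*}
\delta^2&\leq\E_x\Bigl(\E_y\bigl[(f(x,y)-p)\,b(x,y)\bigr]\Bigr)^2\\
&=\E_{x,y,y'}\bigl[(f(x,y)-p)(f(x,y')-p)\,Db\bigr]\\
&=\E_{x,y,y'}\bigl[(Df-p^2)\,Db\bigr]-2\,\E_{x,y,y'}\bigl[(pf(x,y)-p^2)\,Db\bigr],
\end{align*}
where the last line uses the symmetry between $y$ and $y'$. Write $b=\prod_{J\in\cJ}b_J$, with $b_J$ an indicator depending only on the coordinates in $J$. Then $Db=\prod_Jb_J(x,y)b_J(x,y')$, and the factor for $J$ still involves only coordinates in $J$. So $Db$ is the indicator of a $\cJ$-box in the domain of $Df$, and for each fixed $y'$ it is the indicator of a $\cJ$-box in $\Omega$. Therefore
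\[\delta^2\leq\|Df-p^2\|_{\cJ}+2\|pf-p^2\|_{\cJ},\]
and we may choose $h\in\{Df,\,pf\}$ with $\|h-p^2\|_{\cJ}\geq\delta^2/3$.

In either case $\E h\geq p^2$ and $t_{\cJ}(h)\leq t_{\cI}(f)$. For $h=Df$ this follows from \eqref{eq:mean} and \eqref{eq:count}. For $h=pf$ the first inequality is clear, and since $t_{\cJ}(f)\geq p^{N/2}$ by the inductive hypothesis, \eqref{eq:count} gives
\[t_{\cJ}(pf)=p^{N/2}\,t_{\cJ}(f)\leq t_{\cJ}(f)^2\leq t_{\cI}(f).\]
Now apply the inductive hypothesis to $h$ and $p^2$:
\[t_{\cI}(f)\geq t_{\cJ}(h)\geq(p^2)^{N/2}+(\delta^2/9)^{N/2}=p^N+(\delta/3)^N.\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Symmetry}\label{sec:symmetry}

We now compare our definition of \Disc{p}{\cI} with the unordered one. Let $\cI$ and $\{G_n\}$ be as in Theorem \ref{thm:main}.

\begin{definition}
For a family $\cH=\{H_I\}_{I\in\cI}$ with $H_I\subseteq\binom{V_n}{|I|}$, let $B(\cH)$ be the $\cI$-box of tuples $\vec x\in V_n^k$ such that $\{x_i\mid i\in I\}\in H_I$ for all $I\in\cI$. Let $\cK_k(\cH)$ consist of the $k$-sets which have an ordering in $B(\cH)$.
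\end{definition}

The definition in \cite[Section 6]{Towsner} asks that the density of $E_n$ in $\cK_k(\cH)$ tend to $p$ whenever $|\cK_k(\cH)|/|V_n|^k$ is bounded away from $0$. Equivalently,
\begin{equation}\label{eq:unordered}
|E_n\cap\cK_k(\cH)|-p\,|\cK_k(\cH)|=o(|V_n|^k)\quad\text{uniformly in }\cH.
\end{equation}
Like the symmetrization lemma of \cite{Towsner}, the next proof works by passing to partite boxes.

\begin{lemma}\label{lem:symmetry}
Let $l$ be the largest size of a member of $\cI$.
\begin{enumerate}
\item[(a)] If each $k$-set is counted once for each of its orderings in $B(\cH)$, then \eqref{eq:unordered} is equivalent to \Disc{p}{\cI}.
\item[(b)] If each $k$-set is counted only once, then \eqref{eq:unordered} is equivalent to \Disc{p}{\binom{[k]}{l}}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g=\chi_{E_n}-p$ and $A=\bigcup\cI$. Tuples with a repeated entry contribute $o(1)$ to every average below.

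For an $\cI$-box $B$ and a coloring $c:V_n\to[k]$, the set
\[C=\{\vec x\in B\mid c(x_i)=i\text{ for all }i\in A\}\]
is again an $\cI$-box; call such boxes \emph{partite}. The average of $\E(g\chi_C)$ over all colorings is $k^{-|A|}\E(g\chi_B)+o(1)$, so it is enough to test \Disc{p}{\cI} on partite boxes. To $C$ we associate the family $\cH_C$ with $H_I=\{\{x_i\mid i\in I\}\mid\vec x\in C\}$. If $\vec z\in B(\cH_C)$ and $c(z_i)=i$ for all $i\in A$, then $\vec z$ agrees on each $I\in\cI$ with some member of $C$, so $\vec z\in C$.

(a) Here \eqref{eq:unordered} says that $\E(g\chi_{B(\cH)})=o(1)$ uniformly, which follows from \Disc{p}{\cI}. Conversely, let $C$ be partite, and let $\Gamma$ be the group of permutations of $A$ which map each $I\in\cI$ onto itself. For $\vec z\in B(\cH_C)$, the map $i\mapsto c(z_i)$ on $A$ sends each $I\in\cI$ onto itself, so it belongs to $\Gamma$. Sorting tuples by this map partitions $B(\cH_C)$ into $|\Gamma|$ copies of $C$ with permuted coordinates. As $g$ is symmetric, $\E(g\chi_C)=\E(g\chi_{B(\cH_C)})/|\Gamma|=o(1)$.

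(b) If $l=0$, both conditions only restate the density of $G_n$, so let $l\geq1$. Apart from tuples with a repeated entry, the orderings of members of $\cK_k(\cH)$ form the union of $k!$ permuted copies of $B(\cH)$. Any intersection of these copies is a $\binom{[k]}{l}$-box, so \Disc{p}{\binom{[k]}{l}} implies \eqref{eq:unordered} by inclusion--exclusion.

Conversely, assume \eqref{eq:unordered}, and write $K(L)$ for the set of $k$-cliques of $L\subseteq\binom{V_n}{l}$. Take $H_I$ to be the complement of $L$ for one $I$ of size $l$, and complete for all other $I$. Then $\cK_k(\cH)$ is the complement of $K(L)$, so $\sum_{e\in K(L)}g(e)=o(|V_n|^k)$ uniformly in $L$. Now let $C$ be a partite $\binom{[k]}{l}$-box, and let $L$ be the union of the family $\cH_C$. The tuples of $C$ correspond bijectively to the cliques of $L$ which use all $k$ colors. If $L_T$ consists of the edges of $L$ whose colors all lie in $T$, inclusion--exclusion gives
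\[\sum_{\vec x\in C}g(\vec x)=\sum_{T\subseteq[k]}(-1)^{k-|T|}\sum_{e\in K(L_T)}g(e)=o(|V_n|^k).\qedhere\]
\end{proof}

So Theorem \ref{thm:main} holds with the unordered definition for every $\cI$ under reading (a), and for $\cI=\binom{[k]}{l}$ under either reading. For other $\cI$, reading (b) still implies conditions (1)--(3), because every $\cI$-box is a $\binom{[k]}{l}$-box. It does not follow from them. For instance, take $k=2$, $\cI=\{\{0\}\}$, and $G_n=K_{n,n}$, so that $p=1/2$. The path $M_2[\cI]$ has density $1/4$, but among the pairs meeting one side of $G_n$ the proportion of edges tends to $2/3$.

The familiar parity construction (compare \cite{LMposet,Towsner,ACHPS}) gives such an example for every subset-free $\cI\neq\binom{[k]}{l}$. Let $R$ be a uniformly random subset of $\binom{[n]}{l}$, and let $E_n$ consist of the $k$-sets containing an odd number of members of $R$. Some $l$-set $J\subseteq[k]$ lies in no member of $\cI$. By the proof of Lemma \ref{lem:adapted}, the vertices of $e_\sigma$ in the parts indexed by $J$ form an $l$-set contained in no other edge of $M_k[\cI]$. So an injective map sends the edges $e_\sigma$ into $E_n$ independently, each with probability $1/2$. Maps with disjoint images give independent events, so by Chebyshev's inequality we may choose $R$ for each $n$ so that $G_n$ has density $1/2+o(1)$, condition (3) holds with $p=1/2$, and a fraction $2^{-\binom kl}+o(1)$ of the $k$-sets contain no member of $R$. None of these sets is an edge, so \Disc{1/2}{\binom{[k]}{l}} fails.

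The step affected in \cite[Section 6]{Towsner} is the assertion that $\cK_k(\cH)$ is measurable in the $\sigma$-algebra generated by the $\cI$-boxes.

\section{Conclusion}

Theorem \ref{thm:doubling} does not require $f$ to be symmetric or to take values in $[0,1]$, and it has no error term depending on the size of $\Omega$. It therefore applies to directed and sparse hypergraphs as well: if $\E f=p>0$ and $t_{\cI}(f)\leq(1+\epsilon)p^N$, then $\|f-p\|_{\cI}\leq3\epsilon^{1/N}p$, however small $p$ is. We make no corresponding claim for Theorem \ref{thm:counting}, whose error term is useful only when the discrepancy is small compared with $p^{|F|}$.

\end{document}
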